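\documentclass[english,twoside,a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}

\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}
\newcommand{\rr}{\rho_{rad}}
\newcommand{\rt}{\rho_{t}}

\begin{document}

\title{\bf Thermal spectrum of inhomogeneous fluids in warm inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The curvature perturbation produced by thermal noise is computed for warm inflation driven by an inhomogeneous fluid. At leading order in slow roll, the coupled equations of fluid and radiation are solved for a general equation of state and friction function. A necessary and sufficient condition for stable subluminal sound waves and a finite spectrum is found, and the spectrum is given in closed form. Compared with the cold formulas previously applied to these models, the tilt is multiplied by $3/4$ and the tensor-to-scalar ratio is about a thousand times smaller, or less. Exact solutions that end in the radiation era are constructed. They give $n_s\simeq0.968$--$0.972$ and $r\sim10^{-5}$, in agreement with current data.
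\end{abstract}

\tableofcontents

\section{Introduction}

An early phase of accelerated expansion~\cite{Guth,Sato} explains the flatness and homogeneity of the universe, and its models are tested through the perturbations that they leave behind. The Planck, SPT, ACT and BICEP/Keck experiments together give~\cite{data}
\begin{equation}
n_s=0.9682\pm0.0032\quad(68\%\ \text{CL})\,,\qquad r<0.034\quad(95\%\ \text{CL})\,,\label{data}
\end{equation}
for the spectral index and the tensor-to-scalar ratio. With the DESI data the index becomes $n_s=0.9728\pm0.0029$.

In warm inflation~\cite{BF,Berera} radiation is produced throughout the accelerated phase, and the perturbations have a thermal origin. For a scalar inflaton the spectrum is known analytically if the friction does not depend on the temperature~\cite{HMB,RS}. Otherwise the inflaton and the radiation must be solved together. For this problem there are asymptotic estimates~\cite{GM} and numerical solutions~\cite{BBMR,MG,WarmSPy,SWIM}.

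Myrzakul, Myrzakulov and Sebastiani~\cite{MMS} replaced the inflaton by an inhomogeneous fluid~\cite{NO} and compared three families of models with the Planck data. They used the relations of cold inflation,
\begin{equation}
n_s=1-2\epsilon_1-\epsilon_2\,,\qquad r=16\epsilon_1\,,\label{cold}
\end{equation}
where $\epsilon_{1,2}$ are the Hubble flow functions, and did not study the perturbations of the fluid. Related fluid models are discussed in Refs.~\cite{BT,review}. For a vacuum energy that decays into radiation, spectra have been obtained by substituting a scalar field for the vacuum~\cite{CB}, or from a phenomenological Langevin equation with adjustable noise~\cite{Barenboim}. To our knowledge, the thermal spectrum that follows from the fluid equations themselves has not been derived.

Here we derive it, allowing the friction to depend on the temperature as well. Only two numbers enter: the ratio $q$ between the enthalpies of fluid and radiation, and the power $b$ of the temperature in the friction function. We determine the region of the $(q,b)$ plane where the theory is predictive, and in that region we express the spectrum through Beta functions. The relations (\ref{cold}) fail in the whole region. Some models of Ref.~\cite{MMS} turn out to be unstable or to have a divergent spectrum, while one that (\ref{cold}) would exclude today satisfies (\ref{data}).

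Section {\bf 2} recalls the thermal noise of scalar field models. In Section {\bf 3} we obtain the perturbation equations of the fluid, and in Section {\bf 4} we solve them. Section {\bf 5} applies the result to the known friction terms and to a new family with an exact exit from inflation. Section {\bf 6} contains the conclusions.

We set $k_{\mathrm B}=c=\hbar=1$ and $\kappa^2=8\pi G_N$. The background is flat, with scale factor $a$ and Hubble parameter $H$. A dot stands for $d/dt$ and a prime for $d/d\ln a$.

\section{Thermal noise in scalar field theories}

An inflaton in a radiation bath with temperature $T$ and four-velocity $u^\mu$ obeys~\cite{BBMR,MG}
\begin{equation}
\Box\phi-\frac{dV}{d\phi}=\Y\,u^\mu\partial_\mu\phi+\xi_\phi\,,\qquad
\langle\xi_\phi(x_1)\xi_\phi(x_2)\rangle=2T\Y\,\frac{\delta^4(x_1-x_2)}{\sqrt{-g}}\,,
\end{equation}
where $\Y$ is the friction coefficient and the noise is fixed by the fluctuation-dissipation theorem. The bath gains energy at the rate $\Y\dot\phi^2+\dot\phi\,\xi_\phi$. The strength of the random part is therefore $2T$ times the mean rate. This rule makes no reference to the field, and we will use it for the fluid.

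When $1\ll Q_\phi\equiv\Y/(3H)$, the curvature spectrum is usually written as
\begin{equation}
\mathcal P_\R=\left(\frac{H^2}{2\pi\dot\phi}\right)^2\frac{T}{H}\sqrt{3\pi Q_\phi}\;G(Q_\phi)\,,\label{scalar}
\end{equation}
with $G=1$ if $\Y$ is independent of $T$. For $\Y\propto T^c$, Graham and Moss~\cite{GM} reduced the large $Q_\phi$ problem to a third order equation of hypergeometric type, and found $G\propto Q_\phi^{3c}$ by asymptotic matching. Their coefficient is singular at $c=-1/2$, and they fitted the case $c=-1$ numerically. We will meet an equation of the same type.

Mirbabayi and Gruzinov~\cite{MG} stressed that a hydrodynamic description is predictive only if the noise injected far inside the horizon gives a convergent contribution. We adopt their criterion.

\section{Inhomogeneous fluids and their perturbations}

Consider a fluid with pressure $p=\omega(\rho)\rho$, together with radiation with
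\begin{equation}
\rr=3p_{rad}=\frac{\pi^2g_*}{30}T^4\,,\qquad s=\frac{4\rr}{3T}\,.
\end{equation}
Here $s$ is the entropy density and $g_*$ is a constant number of degrees of freedom. The source of Einstein's equations is a perfect fluid with $\rt=\rho+\rr$, $p_t=p+p_{rad}$ and a single velocity $u^\mu$. For $\omega=-1$ the common velocity is no restriction, since the vacuum has no rest frame~\cite{Wands}. For $\omega\neq-1$ it is part of the definition of the model. A barotropic fluid moving on its own would have squared sound speed $dp/d\rho\simeq-1$, and would be unstable.

With $\Theta=\nabla_\mu u^\mu$, the covariant form of the conservation laws of Ref.~\cite{MMS} is
\begin{eqnarray}
u^\mu\partial_\mu\rho+\Theta(\rho+p)&=&-\Y f(\rho,T)-\xi\,,\nonumber\\
u^\mu\partial_\mu\rr+\tfrac43\Theta\rr&=&\Y f(\rho,T)+\xi\,,\qquad 0<\Y f\,,\label{cons}
\end{eqnarray}
where $\Y$ is now a constant. Following the rule of the previous section, we take
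\begin{equation}
\langle\xi(x_1)\xi(x_2)\rangle=2T\,\Y f\,\frac{\delta^4(x_1-x_2)}{\sqrt{-g}}\,.\label{noise}
\end{equation}
Another constant in place of the factor $2$ would only rescale the spectrum. We define
\begin{equation}
q=\frac{\rho+p}{Ts}\,,\qquad b=\frac{\partial\ln f}{\partial\ln T}\,,\qquad \nu=4-b\,,\qquad \iota=\frac{T'}{T}\,.
\end{equation}
We assume $0<\nu$, which is needed for the temperature to relax to its background value. The models of Ref.~\cite{MMS} have $b=0$. On the background $3H^2=\kappa^2\rt$, the total enthalpy is $W=\rt+p_t=(1+q)Ts$, and
\begin{equation}
\epsilon_1\equiv-\frac{H'}{H}=\frac{\kappa^2W}{2H^2}\,,\quad
\epsilon_2\equiv\frac{\epsilon_1'}{\epsilon_1}\,,\quad
\Y f=3HTs(1+\iota)\,,\quad \rho'=-3Ts(1+q+\iota)\,.\label{back}
\end{equation}
For small $\iota$ we have $1/q\simeq\Y f/[3H(\rho+p)]$, so $1/q$ is the dissipation ratio of the fluid.

Let us perturb this background in the comoving gauge, with lapse $1+\mathcal A$ and spatial metric $a^2(1+2\R)\delta_{ij}$. For a mode with wave number $k$, the Euler equation and the momentum and Hamiltonian constraints are~\cite{KS}
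\begin{equation}
\mathcal A=-\frac{\delta p_t}{W}\,,\qquad \R'=\mathcal A\,,\qquad
\frac{\delta\Theta}{H}=\epsilon_1\Delta-z^2\R\,,\label{constraints}
\end{equation}
where $\Delta=\delta\rt/W$ and $z=k/(aH)$. With $\tau=\delta T/T$ and $p_\rho=dp/d\rho$ we also have
\begin{equation}
\delta\rho=Ts\left[(1+q)\Delta-3\tau\right]\,,\qquad \delta p_t=p_\rho\,\delta\rho+Ts\,\tau\,.
\end{equation}
By the Euler equation, the sum of Eqs.~(\ref{cons}) gives $(\delta\rt)^{\textstyle\cdot}+3H\delta\rt+W\delta\Theta=0$. The second of Eqs.~(\ref{cons}) can be written as $u^\mu\partial_\mu\ln T+\Theta/3=(\Y f+\xi)/(4\rr)$. We linearize it and use $W'/W=\epsilon_2-2\epsilon_1$, with the result
\begin{eqnarray}
\R'&=&-p_\rho\Delta-\frac{1-3p_\rho}{1+q}\,\tau\,,\nonumber\\
\Delta'&=&-(3-\epsilon_1+\epsilon_2)\Delta+z^2\R\,,\nonumber\\
\tau'&=&\frac{z^2\R-\epsilon_1\Delta}{3}+\iota\R'+(1+\iota)\left[-\nu\tau+\frac{\partial\ln f}{\partial\rho}\,\delta\rho+\frac{\xi}{\Y f}\right]\,.\label{full}
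\end{eqnarray}
No slow-roll approximation has been made so far. At large $z$ the principal part of the system is $\R''=-c_s^2z^2\R$, with
\begin{equation}
c_s^2=\frac{1+3q\,p_\rho}{3(1+q)}\,.\label{cs}
\end{equation}

By slow roll we mean that $\epsilon_1$, $\epsilon_2$, $q'/(1+q)$ and $b'$ are small and slowly varying. From (\ref{back}) one finds
\begin{equation}
4\iota=\epsilon_2-2\epsilon_1-\frac{q'}{1+q}\,,\qquad
1+p_\rho=-\frac{q'+4q\iota}{3(1+q+\iota)}\,,\qquad
Ts\,\frac{\partial\ln f}{\partial\rho}=-\frac{(\ln f)'-b\iota}{3(1+q+\iota)}\,,
\end{equation}
with $(\ln f)'\simeq4\iota-\epsilon_1$. All three quantities are of first order. At leading order the system (\ref{full}) thus becomes
\begin{equation}
\R'=\Delta-\frac{4\tau}{1+q}\,,\qquad
\Delta'=-3\Delta+z^2\R\,,\qquad
\tau'=-\nu\tau+\frac{z^2}{3}\R+\frac{\xi}{\Y f}\,,\label{sys}
\end{equation}
where $z'=-z$ and the background quantities are taken at horizon crossing. The sound speed reduces to
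\begin{equation}
c_s^2=\frac{1-3q}{3(1+q)}\,,\qquad\text{so that}\qquad 0<c_s^2<1\iff|q|<\frac13\,.\label{cs0}
\end{equation}
The pressure of the radiation can therefore stabilize the fluid. Sound waves are both stable and subluminal when the dissipation ratio exceeds $3$ in absolute value.

\section{The power spectrum}

\subsection{Response to the noise}

To solve (\ref{sys}) we look for a combination $J=G_1\R+G_2\Delta+G_3\tau$ that changes only through the noise. Put $x=c_sz$ and $\theta=x\,d/dx$, so that $G_i'=-\theta G_i$. Then $J'=G_3\,\xi/(\Y f)$ provided that
\begin{equation}
G_1=(\theta+3)G_2\,,\qquad(\theta+\nu)G_3=-\frac{4G_1}{1+q}\,,\qquad
\theta G_1=z^2\left(G_2+\frac{G_3}{3}\right)\,.
\end{equation}
The first two conditions hold, for any function $\psi(x)$, if
\begin{equation}
G_1=(\theta+3)(\theta+\nu)\psi\,,\qquad G_2=(\theta+\nu)\psi\,,\qquad G_3=-\frac{4(\theta+3)\psi}{1+q}\,.\label{Gi}
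\end{equation}
The third one becomes
\begin{equation}
\theta(\theta+3)(\theta+\nu)\psi+x^2(\theta+\mu)\psi=0\,,\label{ode}
\end{equation}
where
\begin{equation}
\mu=\frac{3b(1+q)-12q}{1-3q}\,,\qquad \sigma\equiv\nu-\mu=\frac{4(1-b)}{1-3q}\,.\label{musigma}
\end{equation}
For $\psi=\sum_j\psi_jx^{2j}$, Eq.~(\ref{ode}) gives $(2j+2)(2j+5)(2j+2+\nu)\psi_{j+1}=-(2j+\mu)\psi_j$. With $\psi_0=1/(3\nu)$ we obtain
\begin{equation}
\psi=\frac{1}{3\nu}\,{}_1F_2\left(\frac\mu2;\frac52,1+\frac\nu2;-\frac{x^2}{4}\right)\,.
\end{equation}
The Pochhammer symbols satisfy $(2j+3)/(5/2)_j=3/(3/2)_j$, and therefore
\begin{equation}
G_3=-\frac{4K(x)}{\nu(1+q)}\,,\qquad K(x)={}_1F_2\left(\frac\mu2;\frac32,1+\frac\nu2;-\frac{x^2}{4}\right)\,.\label{K}
\end{equation}

For $x\to0$ we have $G_1\to1$, while $G_2$ and $G_3$ stay finite. By (\ref{sys}), $\Delta$ and $\tau$ decay outside the horizon. Hence $J$ tends to the frozen value of $\R$. Starting from some $x_i$ well inside the horizon, this value is
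\begin{equation}
\R=J(x_i)+\int_0^{x_i}\frac{dx}{x}\,G_3(x)\,\frac{\xi}{\Y f}\,.\label{sol}
\end{equation}
In Fourier space, (\ref{noise}) reads
\begin{equation}
\langle\xi_{\mathbf k_1}\xi_{\mathbf k_2}\rangle=(2\pi)^3\delta^3(\mathbf k_1+\mathbf k_2)\,\frac{2TH\,\Y f}{a^3}\,\delta(\ln a_1-\ln a_2)\,.
\end{equation}
We multiply the variance of the integral in (\ref{sol}) by $k^3/(2\pi^2)$, and use $k^3/a^3=H^3x^3/c_s^3$ and $\Y f=3HTs$. The noise then produces the spectrum
\begin{equation}
\mathcal P_\R=\frac{H^3}{s}\,\frac{16}{3\pi^2\nu^2(1+q)^2c_s^3}\int_0^{x_i}x^2K(x)^2\,dx\,.\label{Pint}
\end{equation}

\subsection{Condition for a finite spectrum}

At large $x$ the function $K$ is the sum of a power-law series and an oscillating series (see Ref.~\cite{DLMF}, \S16.11). Their leading terms are
\begin{equation}
K\simeq\Gamma\left(\tfrac32\right)\Gamma\left(1+\tfrac\nu2\right)
\left[\frac{(x/2)^{-\mu}}{\Gamma\left(\frac{3-\mu}{2}\right)\Gamma\left(1+\frac\sigma2\right)}
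-\frac{(x/2)^{-2-\sigma/2}}{\sqrt\pi\,\Gamma\left(\frac\mu2\right)}\cos\left(x-\frac{\pi\sigma}{4}\right)\right]\,.\label{asym}
\end{equation}
The first term is due to a mode that does not propagate, and the second to sound waves. The integral (\ref{Pint}) converges as $x_i\to\infty$ if $3/2<\mu$ and $-1<\sigma$.

These conditions are also necessary. Recall that $\mu+\sigma=\nu$ is positive. If $\mu\leq3/2$, then $-3/2<\sigma$ and the first coefficient in (\ref{asym}) is not zero. If $\sigma\leq-1$, then $0<\mu$ and the second coefficient is not zero. An oscillating term cannot cancel a power in the mean square, so the integral diverges in both cases.

We now use (\ref{musigma}) and (\ref{cs0}). \emph{The model has $0<c_s^2<1$ and a finite spectrum if and only if}
\begin{equation}
-\frac13<q<\frac13\,,\qquad\frac{1+5q}{2(1+q)}<b<\frac{5-3q}{4}\,.\label{window}
\end{equation}

In this region the initial state is forgotten. Suppose that at $x_i$ the quantities $\Delta$, $\tau$ and the velocity $z\R$ have white spectra of thermal size, that is, dimensionless power of order $x_i^3H^3/s$. The expansion used in (\ref{asym}), applied to $\psi$ in (\ref{Gi}), shows that $G_1/x$, $G_2$ and $G_3$ are all $O(x^{-\mu}+x^{-2-\sigma/2})$. The power in $J(x_i)$, like the tail of the integral (\ref{Pint}), is then of relative order
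\begin{equation}
x_i^{3-2\mu}+x_i^{-1-\sigma}\,,\label{tail}
\end{equation}
which vanishes as $x_i\to\infty$.

\subsection{Closed form and spectral indexes}

The lower parameter $3/2$ in (\ref{K}) makes $xK$ a Fourier sine transform. In the region (\ref{window}),
\begin{equation}
xK(x)=\int_0^1\varphi(u)\sin(xu)\,du\,,\qquad
\varphi(u)=\frac{2\,u^{\mu-2}(1-u^2)^{\sigma/2}}{B\left(\frac\mu2,1+\frac\sigma2\right)}\,,\label{sine}
\end{equation}
where $B$ is the Euler Beta function. To verify this, expand $\sin(xu)=xu\sum_j(-x^2u^2/4)^j/[j!\,(3/2)_j]$ and use $\int_0^1\varphi\,u^{2j+1}du=(\mu/2)_j/(1+\nu/2)_j$. The function $\varphi$ is square integrable because $3/2<\mu$ and $-1<\sigma$. The Plancherel theorem gives
\begin{equation}
\int_0^\infty x^2K^2dx=\frac\pi2\int_0^1\varphi^2du=\pi\,\frac{B\left(\mu-\frac32,1+\sigma\right)}{B\left(\frac\mu2,1+\frac\sigma2\right)^2}\,.\label{planch}
\end{equation}
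Inserting this in (\ref{Pint}), we reach our main result,
\begin{equation}
\boxed{\;\mathcal P_\R=F(q,b)\,\frac{H^3}{s}\,,\qquad
F(q,b)=\frac{16}{3\pi(4-b)^2(1+q)^2c_s^3}\;\frac{B\left(\mu-\frac32,1+\sigma\right)}{B\left(\frac\mu2,1+\frac\sigma2\right)^2}\;}\label{main}
\end{equation}
with $c_s$, $\mu$ and $\sigma$ given by (\ref{cs0}) and (\ref{musigma}), and with everything evaluated at $k=aH$. The spectrum is $F$ divided by the entropy in a Hubble volume.

The value $b=1$ is allowed for every $|q|<1/3$. In this case $K=3(\sin x-x\cos x)/x^3$ and
\begin{equation}
F(q,1)=\frac{8}{9\pi(1+q)^2c_s^3}\,,\qquad F(0,1)=\frac{8}{\sqrt3\,\pi}\simeq1.47\,.
\end{equation}

By (\ref{back}) we have $s\propto[\epsilon_1H^2/(1+q)]^{3/4}$. The spectral index is therefore
\begin{equation}
n_s=1-\frac32\epsilon_1-\frac34\epsilon_2+\left(\ln\left[(1+q)^{3/4}F\right]\right)'\,.\label{ns}
\end{equation}
For constant $q$ and $b$, the tilt is three quarters of the one in (\ref{cold}).

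A perfect fluid does not source tensor modes at linear order. We take them in their vacuum, with power $2\kappa^2H^2/\pi^2$. We eliminate $\kappa^2$ by means of (\ref{back}), and $H/T$ by means of $\mathcal P_\R=A_s\simeq2.1\times10^{-9}$~\cite{Planck}. This gives
\begin{equation}
\frac HT=\left(\frac{2\pi^2g_*A_s}{45F}\right)^{1/3},\qquad
r=\frac{4\epsilon_1}{\pi^2(1+q)F}\,\frac HT\simeq
\frac{1.87\times10^{-3}\,\epsilon_1}{(1+q)F^{4/3}}\left(\frac{g_*}{106.75}\right)^{1/3}.\label{r}
\end{equation}

A bound valid for the whole class follows. Since $\int_0^1u\varphi\,du=1$, the Cauchy--Schwarz inequality shows that the integral (\ref{planch}) is at least $3\pi/2$. In the region (\ref{window}) we have $\nu<9/2$ and $(1+q)^2c_s^3=(1+q)^{1/2}(1/3-q)^{3/2}<4/9$. Hence $8/(9\pi)<F$, and with $2/3<1+q$ we get
\begin{equation}
r<0.016\,\epsilon_1\left(\frac{g_*}{106.75}\right)^{1/3}.\label{bound}
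\end{equation}
From now on we take $g_*=106.75$. Then $140<T/H$, which justifies the use of classical thermal noise. If $q$ and $b$ are constant and $0\leq\epsilon_2$, the observed $0.96<n_s$ implies $\epsilon_1<0.027$, and so $r<5\times10^{-4}$.

The system (\ref{sys}) can be checked against the scalar theory. Take Eq.~(31) of Ref.~\cite{MG}, with variables $(\mathcal E,\Psi,\Phi)$ and $H=1$, and send the friction to infinity at fixed $z$. The substitution $\R=\Psi$, $\tau=\mathcal E/4$, $\Delta=3(\tau-\Phi-\Psi)$ gives (\ref{sys}) with $q=0$ and $b=-c=-3$. For $-5/4<c<-1/2$, comparison of (\ref{main}) with (\ref{scalar}) then suggests $G\simeq4\pi^2F(0,-c)\,(3\pi Q_\phi^3)^{-1/2}$. This last step is formal, because we have not shown that the limit commutes with the integral over $z$. We do not use it below.

\section{Viable fluid models}

We first go back to the friction terms of Ref.~\cite{MMS}, and then construct models that can be followed exactly into the radiation era. We denote by $N$ the number of $e$-folds that remain before acceleration stops.

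\subsection{Friction terms with $f=f(\rho)$}

For $b=0$ the region (\ref{window}) is the interval
\begin{equation}
-5<\frac1q<-3\,.\label{b0}
\end{equation}
The fluid must then have $\omega<-1$, although the total enthalpy $W$ is positive.

The first model of Ref.~\cite{MMS} has $f\propto\rho^{3/2}|1+\omega|$, and its dissipation ratio $1/q=Q$ is constant. Our results classify it as follows:
\begin{itemize}
\item for $-1<Q<3$ it has a gradient instability;
\item for $-3<Q<-1$ sound is superluminal;
\item for $3<Q$ or $Q\leq-5$ the spectrum diverges;
\item for $-5<Q<-3$ it is predictive.
\end{itemize}
That paper uses Mukhanov's form $1+\omega=\beta/(N+1)^\alpha$~\cite{Mukhanov}, for which $\epsilon_1=3\beta(1+Q)/[2(N+1)^\alpha]$ and $\epsilon_2=\alpha/(N+1)$. It selects $\alpha=1$ with $\beta(1+Q)=1/3$, and $\alpha=2$. In both cases (\ref{ns}) gives
\begin{equation}
n_s\simeq1-\frac{3}{2(N+1)}\,,
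\end{equation}
which is $0.973$ at $N=55$. For $\alpha=1$ the cold formula gives $r=8/(N+1)\simeq0.14$, far above the limit (\ref{data}). With $Q=-4$, for instance, we have instead $c_s^2=7/9$, $\mu=12/7$, $\sigma=16/7$ and $F\simeq2.7$, so that $r\simeq6\times10^{-6}$.

The exit of this $\alpha=1$ model is incomplete. Its $\rho+p$ is a negative constant, and (\ref{cons}) gives $\dot\rho=\sqrt3\,\kappa|\rho+p|(\sqrt{\rt}-|Q|\sqrt\rho)$. As long as $\rt$ decreases, the fraction $\rho/\rt$ cannot fall below $1/Q^2$. This defect is removed in \S\ref{exact}.

The second model has $f\propto(\rho_0-\rho)|1+\omega|\sqrt\rho$, and $1/q\propto\rho_0/\rho-1$. At the beginning of inflation $\rho\to\rho_0$, so $c_s^2\to-1$ and the model is unstable.

The third model has $\omega=-1$, that is, $q=b=0$. Here $K=1$, and the spectrum grows as the cube of the cutoff $x_i$. Without further short-distance physics it makes no prediction.

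\subsection{Friction term with $\omega=-1$ and $f\propto\rho^\gamma T^b$\label{vac}}

A dependence on the temperature repairs the last model. For $q=0$ the condition (\ref{window}) is
\begin{equation}
\frac12<b<\frac54\,,
\end{equation}
and no phantom component is needed. In slow roll $T^{4-b}\propto\rho^{\gamma-1/2}$, so that
\begin{equation}
\epsilon_1\simeq\frac{2\rr}{\rho}\propto\rho^{-m}\,,\qquad m=\frac{6-b-4\gamma}{4-b}\,.
\end{equation}
Thus $\epsilon_2=2m\epsilon_1$. For $0<m$ and large $N$ we find
\begin{equation}
\epsilon_1\simeq\frac{1}{2mN}\,,\qquad n_s\simeq1-\frac{3(1+m)}{4mN}\,.
\end{equation}
The simple choice $f\propto\sqrt\rho\,T$ has $m=1$. At $N=55$ it gives $n_s\simeq0.973$ and $r\simeq1.0\times10^{-5}$.

\subsection{Friction term with $f=f_0(\rho)\,[T/T_0(\rho)]^b$ and exact exit\label{exact}}

Fix a density $\rho_1$, an exponent $0<m\leq1$, and a pair $(q_0,b)$ in the region (\ref{window}) with $-3/10\leq q_0$. For $0<y<1$ let $X=y/(1-y)$ and $\rt=\rho_1X^{1/m}$, and define
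\begin{equation}
\rho=\frac{(1+q_0)y}{1+q_0y}\,\rt\,,\qquad
\rr=\frac{1-y}{1+q_0y}\,\rt\,,\qquad
1+\omega=\frac{4q_0(1-y)}{3(1+q_0)}\,,\label{fam}
\end{equation}
\begin{equation}
\Y f_0=4\kappa\sqrt{\frac{\rt}{3}}\;\rr\,y\left[1+\frac{m(1+q_0)(1-y)}{1+q_0y}\right]\,.\label{f0}
\end{equation}
Let $T_0$ be the temperature that corresponds to this $\rr$. Since
\begin{equation}
D\equiv\frac{d\ln\rho}{d\ln\rt}=1+\frac{m(1-y)}{1+q_0y}>1\,,
\end{equation}
the density $\rho$ increases with $y$ from zero to infinity. The formulas therefore define $\omega(\rho)$, $f_0(\rho)$ and $T_0(\rho)$. At large $\rho$ the choice $q_0=0$ reduces to the model of \S\ref{vac}, and the choice $m=1$, $b=0$ reduces to the $\alpha=1$ model above.

The background equations have the exact solution
\begin{equation}
X+\ln X=-4m\ln\frac{a}{a_1}\,,\qquad T=T_0(\rho)\,,\label{Xa}
\end{equation}
with $a_1$ a constant. Indeed, (\ref{fam}) gives $q=q_0y$ and $W=4(1-y)\rt/3$, while (\ref{Xa}) gives $\rt'=-4(1-y)\rt=-3W$. So the total energy is conserved. Moreover $y'=-4my(1-y)^2$, and hence
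\begin{equation}
\frac{\rr'}{\rr}+4=4y\left[1+\frac{m(1+q_0)(1-y)}{1+q_0y}\right]=\frac{\Y f_0}{H\rr}\,,
\end{equation}
which is the radiation equation. The Hubble flow functions are
\begin{equation}
\epsilon_1=\frac{2}{1+X}\,,\qquad\epsilon_2=\frac{4mX}{(1+X)^2}\,.
\end{equation}
Acceleration stops at $X=1$, so that $N=(X+\ln X-1)/(4m)$. At late times $\rho/\rr=(1+q_0)X$ decays as $a^{-4m}$, and only radiation is left.

Sound waves remain stable and subluminal through the exit. From (\ref{fam}) we get $1+p_\rho=(1+\omega)(1-my/D)$, where the last factor lies between $0$ and $1$. The exact expression (\ref{cs}) becomes
\begin{equation}
c_s^2=\frac{1/3-q+Z}{1+q}\,,\qquad 0\leq Z\equiv q(1+p_\rho)\leq\frac{q_0^2}{3(1+q_0)}\leq\frac{3}{70}\,.
\end{equation}
It is positive because $q<1/3$. It is smaller than one because $Z<1/15\leq2/3+2q$.

The solution also attracts the nearby homogeneous ones. Let $\delta=4\ln[T/T_0(\rho)]$. By (\ref{cons}),
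\begin{equation}
\delta'=-4+\frac{\Y f}{H\rr}+4\,\frac{d\ln T_0}{d\rho}\left[3(\rho+p)+\frac{\Y f}{H}\right]\,.
\end{equation}
The right side vanishes at $\delta=0$. At fixed $\rho$, the logarithmic derivative of $\Y f/H$ with respect to $\delta$ is $\lambda=b/4-\rr/(2\rt)$. To first order,
\begin{equation}
\delta'=-\frac{\Y f_0}{H\rr}\left(1-\frac{\lambda\,\rt}{D\rho}\right)\delta\,.
\end{equation}
Since $b<2$, we have $\lambda<\rho/(2\rt)$, and the bracket exceeds $1/2$. The non-adiabatic mode $\delta$ is thus damped at all times, and the super-horizon value of $\R$ passes unchanged into the radiation era.

As there is no separate reheating stage, the $e$-folds of the pivot scale can be computed. From (\ref{fam}) and (\ref{Xa}), the comoving entropy is
\begin{equation}
sa^3=s_0\,e^{-3X/(4m)}\left[1+(1+q_0)X\right]^{-3/4}\,.
\end{equation}
We assume no later entropy production and set $a=1$ today, so that $s_0\simeq2891\,\text{cm}^{-3}$ is the present entropy density. At $k_*=0.05\,\text{Mpc}^{-1}$, Eq.~(\ref{main}) reads $A_s=Fk_*^3/(sa^3)$. Therefore
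\begin{equation}
\frac{X_*}{m}+\ln\left[1+(1+q_0)X_*\right]=\frac43\ln\frac{A_ss_0}{Fk_*^3}\simeq221.5-\frac43\ln F\,.
\end{equation}
This fixes $X_*$ independently of $g_*$, and the amplitude then fixes $\rho_1$. In this family $q'$ is of second order in slow roll, so (\ref{ns}) gives
\begin{equation}
n_s\simeq1-\frac{3(1+m)}{1+X_*}\,.
\end{equation}
Together with (\ref{r}), these formulas yield the following values.
\begin{center}
\begin{tabular}{ccc|ccccc}
$q_0$&$b$&$m$&$F$&$X_*$&$N_*$&$n_s$&$r$\\\hline
$0$&$1$&$1$&$1.47$&$216$&$55$&$0.972$&$1.0\times10^{-5}$\\
$0$&$1$&$9/10$&$1.47$&$194$&$55$&$0.971$&$1.1\times10^{-5}$\\
$0$&$1$&$3/4$&$1.47$&$162$&$55$&$0.968$&$1.4\times10^{-5}$\\
$-1/4$&$0$&$1$&$2.7$&$215$&$55$&$0.972$&$6\times10^{-6}$
\end{tabular}
\end{center}
All four models lie within two standard deviations of the measured $n_s$, with or without DESI. The second lies within one standard deviation of both values.

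\section{Conclusions}

We have computed the thermal curvature spectrum of warm inflation driven by an inhomogeneous fluid. The theory has stable subluminal sound waves and a finite spectrum precisely in the region (\ref{window}), where the spectrum is given by (\ref{main}). The coupling between the perturbations of fluid and radiation is included in full, without a fitted growth function. The predictions (\ref{ns}) and (\ref{r}) replace the cold relations used in Ref.~\cite{MMS}. Of the three families considered there, only the first is predictive throughout slow roll, and only for $-5<Q<-3$. A decaying vacuum becomes predictive when its decay rate scales as $T^b$ with $1/2<b<5/4$. The models of \S\ref{exact} agree with the present limits on $n_s$ and $r$ and reach the radiation era along an exact attractor. By (\ref{bound}), a detection of $r$ at the level of $10^{-3}$ would exclude every model with constant $q$ and $b$, non-decreasing $\epsilon_1$ and a Standard Model bath.

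These results hold at leading order in slow roll, for a single fluid velocity and for the noise (\ref{noise}). We have neglected viscosity, which sets a finite $x_i$ in a real plasma. The resulting corrections should be of the size (\ref{tail}). They fall as $x_i^{-1}$ for $b=1$ but only as $x_i^{-3/7}$ for the last model in the table, whose amplitude is therefore less precise. We have not computed the bispectrum, which is an independent test, and we have not derived $\omega$ and $f$ from a microscopic theory.

Viscous effects in scalar warm inflation are studied in Refs.~\cite{shear,BBMR}, and effective theories of dissipation during inflation in Refs.~\cite{LNPSZ,NNS}. Other uses of thermal fluctuations of fluids as primordial seeds can be found in Refs.~\cite{MN,BBKM}.

\end{document}
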